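\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\link}{\Rightarrow}

\title{The undecidability of bounded dichromatic number\\ and bounded clique-free coloring for hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

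\begin{abstract}
We show that no algorithm decides whether a finite set of forbidden induced subdigraphs bounds the dichromatic number, even among oriented graphs of independence number at most two. Thus the heroic sets, which Aboulker, Charbit, and Naserasr asked to characterize, have no effective characterization. The proof reduces from the tiling problem, and a variant of it gives the same conclusion for partitioning undirected graphs into $K_r$-free sets, for each $r\geq 3$.
\end{abstract}

\section{Introduction}

The \emph{dichromatic number} of a digraph is the least number of parts in a partition of its vertices into sets that induce no directed cycle. Our digraphs are finite and loopless, and may contain \emph{digons}, i.e.\ pairs of opposite arcs. Those without digons are \emph{oriented graphs}. A set $\FF$ of digraphs is \emph{heroic} if the digraphs with no induced subdigraph in $\FF$ have bounded dichromatic number.

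For undirected graphs and the chromatic number, the Gy\'arf\'as--Sumner conjecture \cite{Gy,Su} predicts that a finite set has the corresponding property exactly when it contains a complete graph and a forest. Aboulker, Charbit, and Naserasr \cite{ACN} posed the problem of determining the finite heroic sets of digraphs. Subsequent work has settled particular small sets (see e.g.\ \cite{AAC,Cook}). The model for such results is the following theorem, in which a \emph{hero} is a tournament $H$ such that the $H$-free tournaments have bounded dichromatic number.

\begin{theorem}[\cite{HLNT}]\label{thm:dense}
For every hero $H$ and every $\alpha$, the $H$-free oriented graphs with independence number at most $\alpha$ have bounded dichromatic number.
\end{theorem}

Since heroes have an explicit recursive description \cite{Heroes}, one can decide whether a single forbidden tournament bounds the dichromatic number in this setting. We show that for finite sets of constraints, the problem of \cite{ACN} has no algorithmic solution.

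\begin{theorem}\label{thm:main}
It is undecidable whether a given finite set of digraphs is heroic. This remains so for sets containing the digon and the arcless digraph on three vertices.
\end{theorem}

The proof also excludes a characterization in the style of Gy\'arf\'as and Sumner by an infinite computable list of classes, and any computable bound on the dichromatic number (Corollary~\ref{cor:nolist}).

Our second result is about undirected graphs. Let $\chi_r(G)$ be the least number of parts in a partition of $V(G)$ into $K_r$-free sets. This is the parameter behind the vertex-Ramsey theory of hereditary classes \cite{Folkman,RS}. As $\chi_2$ is the chromatic number, the Gy\'arf\'as--Sumner conjecture would imply that the range of $r$ below is best possible.

\begin{theorem}\label{thm:graphs}
Fix $r\geq3$. It is undecidable whether $\chi_r$ is bounded on the class of graphs omitting a given finite set of induced subgraphs.
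\end{theorem}

The method comes from Braunfeld's proof that the joint embedding property is undecidable \cite{Br}. There, forbidden induced subgraphs force the edges between two structures to spell out a tiling, which is started at an origin and spread by local rules. Conversely, a solution of the tiling problem is copied into the class using well-defined coordinates. We first carry this out in a language with two binary relations, called links and marks, and then code these in digraphs and in graphs. The steps are as follows.

\begin{enumerate}
\item Show that if the links have large chromatic number, then two long chains of links leave a common vertex.
\item Choose constraints forcing the marks between two such chains to encode a tiling.
\item Given a solution of the tiling problem, write it between all such pairs of chains at once, in a graph of large girth and large chromatic number.
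\end{enumerate}

The new difficulty is that the encoding must survive every partition of the vertices into boundedly many parts. The unary predicates, grids, and attached coding graphs of \cite{Br} do not. So we have no grid and no distinguished vertices: every vertex serves as an origin, and coordinates belong to pairs of vertices.

We borrow several other ideas. Tiles were placed on the edges between two chains by Hirsch and Hodkinson \cite{HH}, in the setting of relation algebras. Adding edges to a sparse, highly chromatic digraph according to the lengths of its directed paths is the method of \cite{CHMS,BDW,Girao}. Tournaments whose backward arcs form a graph of large girth appear in \cite{Heroes}, and our way of recognizing these arcs is a variant of the heavy arcs of \cite{KN}. Undecidability has recently been shown for Tur\'an problems with finitely many forbidden hypergraphs \cite{LL}, but we know of no earlier such result for either of our problems.

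\section{The tiling problem}

A \emph{tiling problem} $\TT$ consists of a finite nonempty set $S$ of tiles and relations $H,V\subseteq S^2$. A \emph{tiling} of $X\subseteq\N^2$, where $0\in\N$, is a function $\theta\colon X\to S$ such that
\[
(\theta(u,v),\theta(u+1,v))\in H \qquad\text{and}\qquad (\theta(u,v),\theta(u,v+1))\in V
\]
whenever the points involved lie in $X$. A \emph{solution} is a tiling of $\N^2$. By compactness, there is a solution if and only if every finite square can be tiled.

\begin{theorem}[\cite{Berger}]\label{thm:berger}
It is undecidable whether a given tiling problem has a solution.
\end{theorem}

The problems without a solution are recursively enumerable, so those with a solution are not.

\begin{notation}
Tiles will be coded by distances. After renaming, we assume that $S$ consists of even integers, each at least $12$. We set $m=\max S$ and $M=2m+2$.
\end{notation}

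\section{Structures with two relations}\label{sec:two}

Here we prove undecidability when there is a second relation that a coloring is allowed to ignore. The later sections find room for such a relation in digraphs and in graphs.

\subsection{The language}

Our structures are finite and have the following relations.
\begin{enumerate}
\item $x\link y$: an irreflexive relation, whose pairs are called \emph{links}.
\item $x\sim y$: a symmetric irreflexive relation, whose pairs are called \emph{marks}.
\end{enumerate}
We write $\chi(A)$ for the least number of parts in a partition of $A$ into sets containing no link.

\subsection{Preliminary definitions}

\begin{definition}
A \emph{chain} of length $\ell$ is a sequence $P=(p_0,\dots,p_\ell)$ of not necessarily distinct vertices with $p_0\link p_1\link\cdots\link p_\ell$. A \emph{fork} is a pair $(P,Q)$ of chains of positive length with $p_0=q_0$ and $p_1\neq q_1$.

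A pair $(P,Q)$ of chains \emph{shows the tile $s\in S$ at $(i,j)$} if the vertices $p_i,p_{i+s},q_j$ exist and
\[
p_i\sim q_j \qquad\text{and}\qquad p_{i+s}\sim q_j.
\]
\end{definition}

The first of these marks locates the tile, and the second gives its type.

\subsection{Constraints}

For a tiling problem $\TT$, let $\GG_\TT$ be the class of structures satisfying the following.
\begin{enumerate}
\item\label{c:origin} Every fork $(P,Q)$ with lengths $m+1$ and $M$ shows some tile at $(1,M)$.
\item\label{c:spread} If chains $P,Q$ with lengths $M+m$ and $M$ show some tile at $(0,0)$, then they show some tile at $(M,0)$ and some tile at $(0,M)$.
\item\label{c:rules} Suppose chains $P,Q$ with lengths $M+m$ and $M$ show $s$ at $(0,0)$. If they show $s'$ at $(M,0)$, then $(s,s')\in H$. If they show $s'$ at $(0,M)$, then $(s,s')\in V$.
\end{enumerate}

The last two constraints apply to all pairs of chains, since a bounded configuration cannot tell whether two chains continue a fork.

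\begin{remark}\label{rem:delete}
Links occur only in the hypotheses of the constraints, so $\GG_\TT$ is closed under deleting links.
\end{remark}

\subsection{An informal proof}

The goal of this section is the next statement.

\begin{proposition}\label{prop:two}
The parameter $\chi$ is unbounded on $\GG_\TT$ if and only if $\TT$ has a solution.
\end{proposition}

If $\chi$ is large, there is a long fork. Constraint \ref{c:origin} places a first tile between its two chains, constraint \ref{c:spread} fills in a large square, and constraint \ref{c:rules} makes the result a tiling.

In the other direction, we take a highly chromatic graph and orient it so that every chain is much shorter than the girth. Two vertices are then the ends of at most one fork, and the lengths of its chains tell us whether to mark the pair. It remains to check that no tile is shown by accident. The next two subsections give the details.

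\subsection{From large chromatic number to a tiling}

We need only an easy case of the fact that highly chromatic digraphs contain all small oriented trees \cite{Burr}.

\begin{lemma}\label{lem:fork}
Let $L\geq 2$. If $\chi(A)>L+2$, then $A$ has a fork in which both chains have length $L$.
\end{lemma}
\begin{proof}
Suppose there is no such fork, and let $X$ be the set of vertices at which some chain of length $L-1$ starts. Color each vertex outside $X$ by the greatest length of a chain starting there. This uses at most $L-1$ colors, and the color decreases along links.

Every vertex has at most one link into $X$, as two would give a fork. So every subset of $X$ spans at most as many links as it has vertices. The links on $X$ thus form a $2$-degenerate graph, and three more colors suffice.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\TT$ has no solution, then $\chi$ is bounded on $\GG_\TT$.
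\end{lemma}
\begin{proof}
Choose $N$ so that $\{0,\dots,N-1\}^2$ cannot be tiled, and let $L=M(N+1)$. Suppose $A\in\GG_\TT$ has $\chi(A)>L+2$, and take a fork $(P,Q)$ as in Lemma \ref{lem:fork}.

For $0\leq u,v<N$, the chain $P$ continues for at least $M+m$ steps after $p_{1+Mu}$, and $Q$ continues for at least $M$ steps after $q_{M+Mv}$. So constraints \ref{c:spread} and \ref{c:rules} apply to the subchains starting at these vertices. By constraint \ref{c:origin} and induction on $u+v$, the fork shows some tile at $(1+Mu,M+Mv)$. Let $\theta(u,v)$ be any such tile. By constraint \ref{c:rules}, $\theta$ tiles the square, a contradiction.
\end{proof}

\subsection{From a tiling to the canonical models}\label{sec:canonical}

We build our models on $r$-uniform hypergraphs. Only $r=2$ is needed before Section \ref{sec:graphs}.

\begin{definition}
A \emph{route} of length $\ell$ in a hypergraph is a sequence $v_0,C_1,v_1,\dots,C_\ell,v_\ell$, where $v_{i-1}$ and $v_i$ are distinct vertices of the hyperedge $C_i$, and $C_i\neq C_{i+1}$. The pairs $\{v_{i-1},v_i\}$ are its \emph{steps}. The \emph{distance} $d(x,y)$ is the least length of a route from $x$ to $y$. The \emph{girth} is the least positive length of a route with equal ends.
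\end{definition}

\begin{fact}[\cite{NR}]\label{fact:sparse}
Let $r,k\geq2$ and $n=k(r-1)+1$. For every $g$, there is a finite $r$-uniform hypergraph $\Gamma$ of girth greater than $g$ such that
\begin{enumerate}
\item every $k$-coloring of the vertices has a monochromatic hyperedge, and
\item there is a function $\lambda\colon V(\Gamma)\to\{1,\dots,n\}$ that is injective on each hyperedge.
\end{enumerate}
\end{fact}

This is also the sparse incomparability lemma of \cite{FV}, applied to the increasing $r$-tuples on $\{1,\dots,n\}$ and the non-constant $r$-tuples on $\{1,\dots,k\}$. What matters is that $n$ does not depend on $g$.

Fix $r$ and $k$, and take $\Gamma$ and $\lambda$ with $g=6n$. Note that $n\geq3$, and that two hyperedges share at most one vertex. Routes are non-backtracking walks in the incidence graph of $\Gamma$, so two distinct routes with the same ends have total length greater than $6n$. Therefore:
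\begin{equation}\label{eq:unique}
\text{a route of length at most $3n$ is the unique shortest route between its ends.}
\end{equation}

For a hyperedge $C$, let $a_C$ and $b_C$ be its first and second vertices in increasing order of $\lambda$. Our links are the pairs $a_C\link b_C$. Since $\lambda$ increases along links, every chain has length less than $n$. Distinct links lie in distinct hyperedges, so every chain is a route. Likewise, a fork with lengths $i$ and $j$ gives a route of length $i+j<2n$ between the last vertices of its chains.

\begin{definition}
The pair $(x,y)$ has \emph{coordinates} $(i,j)$ if there is a fork $(P,Q)$ with lengths $i$ and $j$ such that $p_i=x$ and $q_j=y$.
\end{definition}

\begin{lemma}\label{lem:coords}
Suppose $(x,y)$ has coordinates $(i,j)$. Then these coordinates are unique, and $d(x,y)=i+j$. If $x\link x'$, then $(x',y)$ has coordinates $(i+1,j)$. If $y\link y'$, then $(x,y')$ has coordinates $(i,j+1)$.
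\end{lemma}
\begin{proof}
By \eqref{eq:unique}, the route given by the fork is the unique shortest route from $x$ to $y$. The common first vertex of the two chains is the only place on it where the links change direction. This proves the first assertion. For the others, extend one chain of the fork.
\end{proof}

Now let $\theta$ be a solution of $\TT$, and put
\[
B=\bigl\{(1+Mu,\,M+Mv),\ (1+Mu+\theta(u,v),\,M+Mv) : u,v\in\N\bigr\}.
\]
Declare $x\sim y$ if $(x,y)$ or $(y,x)$ has coordinates in $B$. The resulting structure is the \emph{canonical model} $A_{r,k}$. In every element of $B$, the first entry is odd and the second is a positive multiple of $M$. So the ends of a mark are at odd distance, at least $M+1$ and less than $2n$.

\begin{lemma}\label{lem:read}
In $A_{r,k}$, let $(p_0,\dots,p_s)$ be a chain with $s\in S$, and let $q$ be a vertex. Then $p_0\sim q$ and $p_s\sim q$ both hold if and only if $(p_0,q)$ has coordinates $(1+Mu,M+Mv)$ for some $u,v\in\N$ with $\theta(u,v)=s$.
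\end{lemma}
\begin{proof}
The backward direction follows from Lemma \ref{lem:coords} and the definition of $B$.

Suppose both marks are present. Then $(p_0,q)$ has some coordinates $(i,j)$, and $(p_s,q)$ has coordinates $(i+s,j)$. If $i$ is even, then $(j,i)$ and $(j,i+s)$ must be in $B$. Then $M$ divides $s$, which is impossible.

So $i$ is odd, and $(i,j),(i+s,j)\in B$. Write $j=M+Mv$. The gaps between consecutive elements of $B$ with this second entry are alternately $\theta(u,v)\leq m$ and $M-\theta(u,v)>m$. Since $s\leq m$, our two elements bound a single gap of the first kind. Thus $i=1+Mu$ and $s=\theta(u,v)$ for some $u$.
\end{proof}

\begin{lemma}\label{lem:complete}
$A_{r,k}\in\GG_\TT$.
\end{lemma}
\begin{proof}
In a fork $(P,Q)$ as in constraint \ref{c:origin}, the pair $(p_1,q_M)$ has coordinates $(1,M)$, so $\theta(0,0)$ is shown there.

Suppose chains as in constraints \ref{c:spread} and \ref{c:rules} show $s$ at $(0,0)$. By Lemma \ref{lem:read}, $(p_0,q_0)$ has coordinates $(1+Mu,M+Mv)$, where $\theta(u,v)=s$. By Lemmas \ref{lem:coords} and \ref{lem:read}, exactly one tile is shown at $(M,0)$, namely $\theta(u+1,v)$. Similarly, exactly one is shown at $(0,M)$, namely $\theta(u,v+1)$. Both constraints follow.
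\end{proof}

Since $\chi(A_{2,k})>k$, Lemmas \ref{lem:sound} and \ref{lem:complete} prove Proposition \ref{prop:two}.

\section{Moving to the language of digraphs}\label{sec:digraphs}

We will associate to each digraph $G$ a structure $G^*$ with links and marks, on the same vertex set. The following observation, which applies equally to graphs, keeps the number of constraints finite.

\begin{lemma}\label{lem:finite}
Suppose the links of $G^*$ are defined in $G$ by a fixed existential formula, and the marks by a fixed quantifier-free formula. Then $\{G : G^*\in\GG_\TT\}$ is defined by a finite set of forbidden induced substructures, computable from $\TT$.
\end{lemma}
\begin{proof}
If $F$ is an induced substructure of $G$, then every link of $F^*$ is a link of $G^*$, and the marks on $V(F)$ agree. So a violation of a constraint in $F^*$ is one in $G^*$.

Conversely, a violation in $G^*$ involves at most $3M$ vertices and at most $3M$ links. Suppose the formula for links has $e$ quantifiers. Adding witnesses for these links gives an induced substructure $F$ on at most $3M(e+1)$ vertices with $F^*\notin\GG_\TT$. We forbid all such $F$.
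\end{proof}

The plan is to start from a transitive tournament, reverse the arcs on links, and delete the arcs on marks. A reversed arc will be recognized by a hero containing it.

Given tournaments $T_1,T_2,T_3$, let $\Delta(T_1,T_2,T_3)$ be their disjoint union with all arcs added from $T_1$ to $T_2$, from $T_2$ to $T_3$, and from $T_3$ to $T_1$. We write $1$ for the one-vertex tournament.

\begin{fact}[\cite{Heroes}]\label{fact:heroes}
A tournament whose strong components are heroes is a hero. If $T$ is a hero, then so is $\Delta(1,T,1)$.
\end{fact}

\begin{notation}
Let $W$ consist of two disjoint directed triangles, with all arcs from the first to the second. Let $J=\Delta(1,W,1)$. By Fact \ref{fact:heroes}, the directed triangle, $W$, and $J$ are heroes.
\end{notation}

\begin{definition}
For a digraph $G$, define $G^*$ as follows.
\begin{enumerate}
\item $x\link y$ if $y\to x$ and there is a copy of $W$, avoiding $x$ and $y$, such that $x\to w\to y$ for each of its vertices $w$.
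\item $x\sim y$ if $x$ and $y$ are distinct and non-adjacent.
\end{enumerate}
Let $\DD_\TT$ be the class of oriented graphs $G$ with independence number at most $2$ and $G^*\in\GG_\TT$.
\end{definition}

\begin{lemma}\label{lem:disound}
If $\TT$ has no solution, then $\DD_\TT$ has bounded dichromatic number.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sound}, each $G\in\DD_\TT$ can be partitioned into boundedly many sets containing no link of $G^*$. Every copy of $J$ contains a link, so each part is $J$-free. Now apply Theorem \ref{thm:dense} to each part.
\end{proof}

For the converse, suppose $\TT$ has a solution, and consider $A_{2,k}$ with its graph $\Gamma$. Choose a linear order $\prec$ on the vertices such that $\lambda(x)<\lambda(y)$ implies $x\prec y$. No pair is both linked and marked, so we may define an oriented graph $D_k$ by treating each pair $x\prec y$ as follows.
\begin{enumerate}
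\item If $x\link y$, add the \emph{backward} arc $y\to x$.
\item If $x\sim y$, add no arc.
\item Otherwise, add the \emph{forward} arc $x\to y$.
\end{enumerate}
The backward arcs thus lie on exactly the edges of $\Gamma$.

\begin{lemma}\label{lem:dimember}
$D_k\in\DD_\TT$.
\end{lemma}
\begin{proof}
Three pairwise marked vertices would give a closed walk in $\Gamma$ of odd length less than $6n$, and so a cycle shorter than the girth. Thus the independence number is at most $2$.

The marks of $D_k^*$ are those of $A_{2,k}$. By Lemma \ref{lem:complete} and Remark \ref{rem:delete}, it suffices to show that each link $x\link y$ of $D_k^*$ is a link of $A_{2,k}$, i.e.\ that the arc $y\to x$ is backward.

Suppose instead that $y\prec x$, and take the witnessing copy of $W$. For each of its vertices $w$, one of the arcs $x\to w$ and $w\to y$ is backward. So $w$ is a $\Gamma$-neighbor of $x$ or of $y$. Each of the two directed triangles of $W$ contains a backward arc, giving disjoint edges $w_1w_2$ and $w_3w_4$ of $\Gamma$. As $\Gamma$ has no triangle, we may assume that $w_1,w_3$ are neighbors of $x$ and that $w_2,w_4$ are neighbors of $y$. Then $x,w_1,w_2,y,w_4,w_3$ is a $6$-cycle in $\Gamma$, a contradiction.
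\end{proof}

\begin{lemma}\label{lem:dilarge}
The dichromatic number of $D_k$ is greater than $k/2$.
\end{lemma}
\begin{proof}
Suppose $x\link y\link z$ in $A_{2,k}$. Then $d(x,z)=2$, so $x$ and $z$ are neither linked nor marked. Hence $x\to z\to y\to x$ in $D_k$. Thus a set inducing no directed cycle contains no chain of length $2$. Separating the tails of its links from its other vertices splits it into two sets containing no link. Since $\chi(A_{2,k})>k$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:finite}, we can compute from $\TT$ a finite set $\FF_\TT$ of forbidden induced subdigraphs for $\DD_\TT$, including the digon and the arcless digraph on three vertices. By Lemmas \ref{lem:disound}--\ref{lem:dilarge}, $\FF_\TT$ is heroic if and only if $\TT$ has no solution. Theorem \ref{thm:berger} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:nolist}
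Neither of the following exists.
\begin{enumerate}
\item A sequence $\CC_1,\CC_2,\dots$ of classes of digraphs, with ``$G\in\CC_i$'' decidable given $G$ and $i$, such that a finite set is heroic exactly when it meets every $\CC_i$.
\item A computable function $f$ such that, for every finite heroic set $\FF$, the digraphs with no induced subdigraph in $\FF$ have dichromatic number at most $f(\FF)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Either would make the finite non-heroic sets recursively enumerable. In the first case, search for a class $\CC_i$ disjoint from $\FF$. In the second, search for a digraph omitting $\FF$ with dichromatic number above $f(\FF)$. Applying this to the sets $\FF_\TT$ would enumerate the tiling problems that have a solution.
\end{proof}

\section{Clique-free colorings of graphs}\label{sec:graphs}

Fix $r\geq3$. We now use the same constraints to prove Theorem \ref{thm:graphs}. Edges lying in no triangle do not affect $\chi_r$, so they can serve as marks. Each copy of $K_r$ will carry a link.

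A clique is symmetric, so further edges are needed to say where its link is and which way it points. These edges must appear in every induced subgraph on which $\chi_r$ is large, so they cannot go to separate coding vertices. We will place them between vertices of nearby cliques.

\begin{definition}\label{def:graphstar}
A \emph{cell} of a graph $G$ is the vertex set of a copy of $K_r$. Routes in $G$ are taken in the hypergraph of cells. For $\ell\in\{3,5\}$, a pair of vertices is \emph{$\ell$-central} if it is the middle step of a route of length $\ell$ whose ends are adjacent. Define $G^*$ as follows.
\begin{enumerate}
\item $x\link y$ if some cell contains distinct vertices $x,y,z$ such that $\{x,y\}$ is $3$-central and $\{y,z\}$ is $5$-central.
\item $x\sim y$ if $x$ and $y$ are adjacent.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{bush} consists of a cell $C$, a cell $C_v\neq C$ containing $v$ for each $v\in C$, and a cell $C_{v,w}\neq C_v$ containing $w$ for each $v\in C$ and $w\in C_v\setminus\{v\}$.

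Let $\HH_\TT$ be the class of graphs $G$ satisfying the following.
\begin{enumerate}
\item $G^*\in\GG_\TT$.
\item If $F$ is the subgraph induced on the union of a bush, then $F^*$ has a link.
\end{enumerate}
\end{definition}

A bush has boundedly many vertices. Together with Lemma \ref{lem:finite}, this shows that $\HH_\TT$ is defined by a finite set of forbidden induced subgraphs, computable from $\TT$.

\begin{lemma}\label{lem:grsound}
If $\TT$ has no solution, then $\chi_r$ is bounded on $\HH_\TT$.
\end{lemma}
\begin{proof}
Let $G\in\HH_\TT$. By Lemma \ref{lem:sound}, it suffices to split any set $X$ containing no link of $G^*$ into two $K_r$-free sets.

Such a set $X$ contains no bush. So every nonempty family of cells inside $X$ has a member with a vertex lying in no other member, since otherwise we could choose a bush from the family. Removing such members one at a time and reversing the order, we can list the cells inside $X$ so that each has a vertex lying in no earlier cell. We then $2$-color the cells in this order, using that vertex to keep each from being monochromatic.
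\end{proof}

Now suppose $\TT$ has a solution, and consider $A_{r,k}$ with its hypergraph $\Gamma$. Distances are measured in $\Gamma$. For a hyperedge $C$, let $c_C$ be its third vertex in increasing order of $\lambda$. Call the pairs $\{b_C,v\}$ with $v\in C\setminus\{b_C\}$ the \emph{spokes} of $C$, and define $f_C\colon C\to C$ by
\[
f_C(b_C)=a_C, \qquad f_C(v)=b_C \quad\text{for } v\neq b_C.
\]
A route $v_0,C_1,\dots,C_\ell,v_\ell$ is \emph{forced} if $v_i=f_{C_i}(v_{i-1})$ for all $i$. Every chain is a forced route, and every step of a forced route is a spoke.

\begin{definition}\label{def:Gk}
Let $G_k$ be the graph on $V(\Gamma)$ with the following edges.
\begin{enumerate}
\item All pairs lying in a hyperedge.
\item The ends of each route of length $3$ whose middle step is some $\{a_C,b_C\}$, and whose two remaining parts, read away from the middle step, are forced.
\item The ends of each route of length $5$ whose middle step is some $\{b_C,c_C\}$, and whose two remaining parts, read away from the middle step, are forced.
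\item The marks of $A_{r,k}$.
\end{enumerate}
Edges of the last three kinds are \emph{long}.
\end{definition}

By \eqref{eq:unique}, the four kinds of edges join vertices at distance $1$, $3$, $5$, and at least $M+1$, respectively. All these distances are odd and less than $2n$. The shortest route between the ends of a long edge consists of spokes. Moreover, if it finishes with $v,C,y$ when read in either direction, then $y=f_C(v)$.

\begin{lemma}\label{lem:triangles}
Every triangle of $G_k$ lies in a hyperedge. Hence the cells of $G_k$ are exactly the hyperedges of $\Gamma$, and $\chi_r(G_k)>k$.
\end{lemma}
\begin{proof}
The spokes of a single hyperedge form a star. So a cycle of spokes uses more than one hyperedge, and merging consecutive spokes from the same hyperedge turns it into a route with equal ends. Thus there is no cycle of at most $6n$ spokes.

Let $x,y,z$ form a triangle. If all three edges were long, their routes would give a closed walk of spokes of odd length less than $6n$, which is impossible. So we may assume that $y$ and $z$ lie in a hyperedge $C$. Suppose $x\notin C$.

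The distances $d(x,y)$ and $d(x,z)$ are odd and differ by at most $1$, so they have a common value $\ell$. The last hyperedge of the shortest route from $x$ to $y$ must be $C$. Otherwise, appending $C,z$ would give a route of length $\ell+1$ from $x$ to $z$, contrary to \eqref{eq:unique}. So this route finishes with $v,C,y$ for some $v$. Here $v\neq z$, since $d(x,v)=\ell-1$. Replacing $y$ by $z$ therefore gives the shortest route from $x$ to $z$. As $x\notin C$, we have $\ell>1$, so the edges $xy$ and $xz$ are both long. Then $y=f_C(v)=z$, a contradiction.

The rest follows from Fact \ref{fact:sparse}, since $r\geq3$ and two hyperedges share at most one vertex.
\end{proof}

\begin{lemma}\label{lem:recognize}
Every link of $G_k^*$ is a link of $A_{r,k}$. If $F$ is induced on the union of a bush of $G_k$, then $F^*$ has a link.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:triangles}, the routes of $G_k$ are those of $\Gamma$. Suppose the ends of a route of length $3$ are adjacent. By \eqref{eq:unique}, they are at distance $3$, so the edge is of the second kind and this route is the one defining it. Thus every $3$-central pair has the form $\{a_C,b_C\}$. Similarly, every $5$-central pair has the form $\{b_C,c_C\}$. If $x,y,z$ lie in a cell $C$ as in Definition \ref{def:graphstar}, then both pairs come from $C$, as no other hyperedge contains either of them. Their common vertex is $y=b_C$, and so $x=a_C$.

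Now take a bush with central cell $C$. From each $v\in C$, there is a forced route of length $2$ inside the bush: it uses $C_v$ to reach $w=f_{C_v}(v)$, and then uses $C_{v,w}$. By Definition \ref{def:Gk}, these routes show that $\{a_C,b_C\}$ is $3$-central in $F$ and that $\{b_C,c_C\}$ is $5$-central in $F$. So $a_C\link b_C$ in $F^*$.
\end{proof}

It remains to see that the additional edges show no new tiles. This is why we took every tile to be at least $12$.

\begin{lemma}\label{lem:nonew}
Let $(p_0,\dots,p_s)$ be a chain of $A_{r,k}$ with $s\in S$. If a vertex $q$ is adjacent to both $p_0$ and $p_s$ in $G_k$, then both edges are marks of $A_{r,k}$.
\end{lemma}
\begin{proof}
By \eqref{eq:unique}, $d(p_0,p_s)=s$. If $p_0q$ is not a mark, then $d(p_0,q)\leq5$, and so
\[
5<s-5\leq d(p_s,q)\leq s+5<M+1.
\]
No edge joins vertices at such a distance, so $p_0q$ is a mark. Lemma \ref{lem:coords} then gives $d(p_s,q)=d(p_0,q)+s>5$, so $p_sq$ is also a mark.
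\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Suppose $\TT$ has a solution. By Lemma \ref{lem:recognize}, chains of $G_k^*$ are chains of $A_{r,k}$. By Lemma \ref{lem:nonew}, a pair of them shows the same tiles at the same positions in both structures. So Lemma \ref{lem:complete} gives $G_k^*\in\GG_\TT$, and the second part of Lemma \ref{lem:recognize} gives $G_k\in\HH_\TT$. By Lemma \ref{lem:triangles}, $\chi_r$ is unbounded on $\HH_\TT$.

Together with Lemma \ref{lem:grsound}, this shows that $\chi_r$ is bounded on $\HH_\TT$ if and only if $\TT$ has no solution. Now apply Theorem \ref{thm:berger}.
\end{proof}

\section{Questions}

Theorem \ref{thm:main} leaves one value of the independence number open.

\begin{question}\label{q:tour}
Is it decidable whether the tournaments omitting a given finite set of subtournaments have bounded dichromatic number?
\end{question}

In both of our codings, a coloring can ignore the marks. In a tournament, the natural way to represent marks is by further backward arcs. These would then form chains and forks of their own, which would need their own marks, and the coordinates of Lemma \ref{lem:coords} would cease to be unique. The same obstacle arises in the next question.

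\begin{question}
Is it decidable whether the ordered graphs omitting a given finite set of induced ordered subgraphs have bounded chromatic number?
\end{question}

The size of $\FF_\TT$ grows with $\TT$. So our results do not rule out a classification of small heroic sets, such as the triples studied in \cite{ACN}.

\begin{question}
Is there a constant $c$ such that it is undecidable whether a given set of at most $c$ digraphs is heroic?
\end{question}

Finally, being heroic is a $\Sigma^0_2$ property of finite sets, while our reduction is from a $\Sigma^0_1$ problem.

\begin{question}
Is the collection of finite heroic sets $\Sigma^0_2$-complete?
\end{question}

\end{document}
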